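# A short proof that the optimal curvature of a monotone Markov chain equals its spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salez proved that, for a monotone Markov chain on a finite connected poset, the optimal Ollivier–Ricci curvature equals the absolute spectral gap, and that both are given by a min–max formula over increasing functions. We give a short proof of the full theorem from a single comparison inequality. The proof does not use Strassen's theorem, path coupling, resolvent series or the Perron–Frobenius theorem. It does not need irreducibility.

## 1. The theorem

Let $(\mathcal X,\preceq)$ be a finite poset with at least two elements. An *edge* is a pair $e=(x,y)$ with $x\prec y$ and no element strictly in between. We assume that the poset is *connected*: its edges, with orientation ignored, form a connected graph. For $g:\mathcal X\to\mathbb R$, write
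$$\nabla g(e)=g(y)-g(x).$$
Inequalities between gradients, strict or not, are meant on every edge. Thus $g$ is increasing if and only if $\nabla g\ge0$, and strictly increasing if and only if $\nabla g>0$. Strictly increasing functions exist, for example $x\mapsto\#\{z:z\preceq x\}$.

A stochastic matrix $P$ on $\mathcal X$ is *monotone* if $Pg$ is increasing whenever $g$ is. We associate three numbers with $P$.

**Spectral gap.** An eigenvalue is *non-trivial* if it has a non-constant, possibly complex, eigenfunction. Set
$$\gamma_\star=1-\max\{|\lambda|:\lambda\text{ is a non-trivial eigenvalue of }P\}.$$

**Optimal curvature.** Given a metric $\rho$ on $\mathcal X$, let $W(\mu,\nu)$ be the minimum of $\mathbb E[\rho(X,Y)]$ over all couplings $(X,Y)$ of the laws $\mu$ and $\nu$. Let $\kappa(\rho)$ be the largest $\kappa$ such that $W(\mu P,\nu P)\le(1-\kappa)W(\mu,\nu)$ for all $\mu,\nu$. Set
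$$\kappa_\star=\sup_\rho\kappa(\rho).$$

**Local variation.** For strictly increasing $f$, let
$$v(f)=\max_e\frac{\nabla Pf(e)}{\nabla f(e)},\qquad\text{and set}\qquad v_\star=\inf_{\nabla f>0}v(f).$$
If $P$ is monotone, then $v_\star\ge0$.

**Theorem** (Salez [6, Theorem 1], stated there for irreducible $P$). *If $P$ is monotone, then*
$$\kappa_\star=\gamma_\star=1-v_\star .$$

We use the usual dual description of $W$, in which $\mu g$ denotes the mean of $g$ under $\mu$:
$$W(\mu,\nu)=\max\{\mu g-\nu g:\ g:\mathcal X\to\mathbb R\text{ is 1-Lipschitz for }\rho\}.\tag{K}$$
This is Kantorovich duality, which involves neither the chain nor the order. The appendix proves it, so that the paper is self-contained.

## 2. The proof

Let $f$ be strictly increasing and let $t\ge0$. Monotonicity of $P$, applied to $tf-g$, gives
$$\boxed{\ \nabla g\le t\,\nabla f\quad\Longrightarrow\quad\nabla Pg\ \le\ t\,\nabla Pf\ \le\ t\,v(f)\,\nabla f.\ }\tag{1}$$
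We prove that $1-v_\star\le\kappa_\star\le\gamma_\star\le1-v_\star$.

**Step 1: $1-v_\star\le\kappa_\star$.** Given a strictly increasing $f$, let $\rho$ be the shortest-path metric in which each edge $e$ has length $\nabla f(e)$. By summing along shortest paths, a function $g$ is $c$-Lipschitz exactly when $\pm\nabla g\le c\,\nabla f$. So (1), applied to $\pm g$ with $t=1$, shows that $Pg$ is $v(f)$-Lipschitz whenever $g$ is 1-Lipschitz. By (K),
$$W(\mu P,\nu P)=\max_{g\text{ 1-Lipschitz}}\{\mu(Pg)-\nu(Pg)\}\le v(f)\,W(\mu,\nu).$$
Hence $1-v(f)\le\kappa_\star$ for every such $f$.

**Step 2: $\kappa_\star\le\gamma_\star$.** Fix any metric $\rho$, and let $Pg=\lambda g$ with $g$ non-constant. Scale $g$ so that $\max_{x\ne y}|g(x)-g(y)|/\rho(x,y)=1$, and let $x,y$ attain this maximum. If $(X,Y)$ is an optimal coupling of $\delta_xP$ and $\delta_yP$, then
$$|\lambda|\,\rho(x,y)=\big|\mathbb E[g(X)-g(Y)]\big|\le\mathbb E[\rho(X,Y)]\le(1-\kappa(\rho))\,\rho(x,y).$$
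Hence $\kappa(\rho)\le1-|\lambda|$.

**Step 3: $\gamma_\star\le1-v_\star$.** We show that $v_\star$ is itself a non-trivial eigenvalue. Suppose it is not, and let $\pi$ be a stationary law. Then $P-v_\star I$ is injective, hence surjective, on the invariant space $\{g\in\mathbb R^{\mathcal X}:\pi g=0\}$. This space contains a strictly increasing function, so some $g$ satisfies
$$\nabla Pg>v_\star\nabla g.\tag{2}$$
As there are finitely many edges, we can choose a strictly increasing $f$ with $v(f)$ so close to $v_\star$ that also
$$\nabla Pg>v(f)\,\nabla g.\tag{3}$$
Let $t$ be the maximum of $\nabla g/\nabla f$, attained at the edge $e$.

- If $t\ge0$, then (1) gives $\nabla Pg(e)\le t\,v(f)\nabla f(e)=v(f)\nabla g(e)$. This contradicts (3).
- If $t<0$, then $-g$ is strictly increasing, and (2) gives $v(-g)<v_\star$. This contradicts the definition of $v_\star$. $\qquad\blacksquare$

## 3. Previous work and what is new

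The theorem is due to Salez [6], and his is the only earlier proof of the full statement that I know of. The contribution of this note is the proof above. Step 2 is standard and appears in both proofs. The path metric in Step 1 is also his. The two substantial inequalities are obtained differently, as the following comparison with the arXiv version of [6] shows.

| Inequality | Proof in [6] | Proof here |
|---|---|---|
| $1-v_\star\le\kappa_\star$ | Obtain monotone couplings from Strassen's theorem. Compute their cost on edges. Extend to all pairs of states by the triangle inequality for $W$. Extend to all pairs of laws by a two-stage coupling. | Apply (1) to $\pm g$ and use (K). |
| $\gamma_\star\le1-v_\star$ | Build approximate eigenfunctions $\sum_n r^{-n}P^nf$ for $r>1-\gamma_\star$. Convergence rests on the spectral radius formula or the Jordan form. | Solve one linear system and apply (1) at one edge. |

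In the first row, Strassen's theorem is exchanged for (K). Both are instances of linear programming duality, and (K) is already quoted in [6] when curvature is introduced. The three coupling arguments that follow Strassen's theorem then disappear. In the second row, no power of $P$ is estimated. The spectral input is only that an injective endomorphism of a finite-dimensional space is surjective. Both rows now follow from the same inequality.

The proof also shows that $1-\gamma_\star$ is itself an eigenvalue. In return, Salez's argument provides explicit near-optimal functions and couplings, which are not part of the theorem and are not constructed here.

The ingredients have classical antecedents, although the proof invokes none of the following results.

- The description of curvature by contraction of Lipschitz functions is in Ollivier [5]. For birth–death chains, weighted path metrics and the associated variational formula go back to Chen [3]; see also Chafaï and Joulin [2].
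- Step 1 rests on the observation that, modulo constants, the Lipschitz norm of Salez's metric is the order-unit norm of the cone of increasing functions, with unit $f$. It is classical that a positive operator attains such a norm at the unit.
- The identity $\gamma_\star=1-v_\star$ is a Collatz–Wielandt formula for that cone. It could be deduced from the Perron–Frobenius theory of cone-preserving maps [7], as could the fact that $1-\gamma_\star$ is an eigenvalue. Step 3 proves both directly. It follows the tradition of Wielandt's extremal ratios [9] and of the maximum-principle approach to principal eigenvalues [1].

## 4. Continuous time

The same argument gives the continuous-time version [6, Corollary 2]. It does so without exchanging a small-time limit with the optimizations over $f$ and $\rho$.

Let $L$ be a Markov generator on $\mathcal X$ such that $P_s=e^{sL}$ is monotone for all $s\ge0$. Now let $\gamma_\star$ be the least real part of a non-trivial eigenvalue of $-L$. Define $\kappa(\rho)$ and $\kappa_\star$ through the condition $W(\mu P_s,\nu P_s)\le e^{-\kappa s}W(\mu,\nu)$ for all $s,\mu,\nu$. Set
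$$w(f)=\max_e\frac{\nabla Lf(e)}{\nabla f(e)},\qquad w_\star=\inf_{\nabla f>0}w(f).$$

**Proposition.** $\kappa_\star=\gamma_\star=-w_\star$.

*Proof.* Fix a strictly increasing $f$ and put $w=w(f)$. Since $wf-Lf$ is increasing,
$$\frac{d}{ds}\big(e^{-ws}\nabla P_sf\big)=-e^{-ws}\,\nabla P_s(wf-Lf)\le0.$$
Thus $\nabla P_sf\le e^{ws}\nabla f$. The metric in Step 1 depends only on $f$, so that step, applied to every $P_s$, gives $-w_\star\le\kappa_\star$. Step 2, applied to $P_1$, gives $\kappa_\star\le\gamma_\star$. In particular, $w_\star$ is finite.

Now repeat Step 3 with $L,w$ in place of $P,v$. Only the case $t\ge0$ needs a change. There $u=tf-g$ is increasing and $\nabla u(e)=0$. Differentiating $\nabla P_su(e)\ge0$ at $s=0$ gives $\nabla Lu(e)\ge0$. Hence
$$\nabla Lg(e)\le t\,\nabla Lf(e)\le w(f)\,\nabla g(e),$$
which is the same contradiction. So $w_\star$ is a non-trivial eigenvalue of $L$, and $\gamma_\star\le-w_\star$. $\blacksquare$

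## Appendix: proof of (K)

This is the classical argument of Rockafellar and Rüschendorf; see [8, Chapter 5]. Let $q$ be an optimal coupling of $\mu$ and $\nu$, with support $S$. For any 1-Lipschitz $g$, averaging $g(x)-g(y)\le\rho(x,y)$ under $q$ gives $\mu g-\nu g\le W(\mu,\nu)$.

For the converse, associate with each non-empty sequence $(x_1,y_1),\dots,(x_k,y_k)$ in $S$ the function
$$G(z)=\sum_{i=1}^k\big[\rho(x_{i+1},y_i)-\rho(x_i,y_i)\big],\qquad\text{where }x_{k+1}:=z.$$
It equals $\rho(\cdot,y_k)$ plus a constant, so it is 1-Lipschitz. Take $z=x_1$ and move a small mass $\varepsilon$ of $q$ from each $(x_i,y_i)$ to $(x_{i+1},y_i)$. This preserves both marginals and changes the cost by $\varepsilon G(x_1)$, so $G(x_1)\ge0$ by optimality. Hence $G\ge-\max\rho$, and the pointwise infimum $g$ of all these functions is finite and 1-Lipschitz.

Appending $(x,y)\in S$ to a sequence turns $G$ into a function $G'$ with $G'(y)=G(x)-\rho(x,y)$. Therefore $g(y)\le g(x)-\rho(x,y)$ on $S$. Averaging under $q$ gives $W(\mu,\nu)\le\mu g-\nu g$. $\blacksquare$

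## References

1. H. Berestycki, L. Nirenberg and S. R. S. Varadhan, The principal eigenvalue and maximum principle for second-order elliptic operators in general domains, *Comm. Pure Appl. Math.* 47 (1994), 47–92.
2. D. Chafaï and A. Joulin, Intertwining and commutation relations for birth–death processes, *Bernoulli* 19 (2013), 1855–1879. arXiv:1011.2331.
3. M.-F. Chen, Estimation of spectral gap for Markov chains, *Acta Math. Sinica (N.S.)* 12 (1996), 337–360.
4. V. Strassen, The existence of probability measures with given marginals, *Ann. Math. Statist.* 36 (1965), 423–439. (The coupling theorem used in [6].)
5. Y. Ollivier, Ricci curvature of Markov chains on metric spaces, *J. Funct. Anal.* 256 (2009), 810–864. arXiv:math/0701886.
6. J. Salez, Spectral gap and curvature of monotone Markov chains, *Ann. Probab.* 52 (2024), 1153–1161. arXiv:2305.04688.
7. H. Schneider and B.-S. Tam, Matrices leaving a cone invariant, in *Handbook of Linear Algebra* (L. Hogben, ed.), Chapman & Hall/CRC, 2007.
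8. C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
9. H. Wielandt, Unzerlegbare, nicht negative Matrizen, *Math. Z.* 52 (1950), 642–648.
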